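\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{corollarya}[theorema]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Toric integrable metrics are flat above dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the only manifolds with toric integrable geodesic flows
are the tori, the 2-sphere, the projective plane and the
three-dimensional lens spaces, and that the torus action is always the
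standard one. This answers a question of Lerman and Shirokova. The list
is unchanged if the torus acts only locally. We also prove that a metric
on a torus with tame first integrals is flat as soon as its Liouville
tori form a dense connected set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Q,g)$ be a connected Riemannian manifold of dimension $n\geq 2$,
and let $h(q,p)=g^*_q(p,p)$. In their work on sup norms of Laplace
eigenfunctions, Toth and Zelditch \cite{TZ} call the geodesic flow
{\bf toric integrable} if an $n$-torus acts effectively on $T^*Q\sm Q$
by homogeneous symplectomorphisms that leave $h$ invariant.
Equivalently, the torus acts effectively on the co-sphere bundle
$M=S(T^*Q)=\{h=1\}$ and preserves the restriction $\alpha$ of the
Liouville form. There are two classical families of examples:
\begin{enumerate}
\item flat tori, acted on by translations;
\item the round $S^2$, $\RP^2$ and three-dimensional lens spaces, where
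the torus is generated by the geodesic flow and a maximal torus of the
isometry group.
\end{enumerate}
We call these actions {\bf standard}.

Lerman and Shirokova \cite{LS} proved the conjecture of Toth and Zelditch
that a toric integrable metric on $\bbT^n$ is flat, and asked which other
compact manifolds carry such metrics. Lerman \cite{L1} showed that on
$\bbT^n$ and $S^2$ the action is necessarily standard, and Lee \cite{Lee}
studied dimension three. The strongest result so far is that of Lee and
Tolman \cite{LT}. They proved that a compact toric integrable $Q$ is
homeomorphic to $\bbT^n$ if $\pi_1(Q)$ is infinite or if $n\geq5$ is odd,
and that $Q$ is a lens space if $n=3$ and $\pi_1(Q)$ is finite. They left
open the case of even $n\geq 4$ and finite fundamental group, singling out
$S^2\times S^2$, and they asked whether exotic tori can occur.

We complete the classification, and we do so under a weaker hypothesis.
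Call the geodesic flow {\bf locally toric} if $M$ is covered by connected
open sets $U_i$, each with an effective action of the $n$-torus $G$, so
that
\begin{enumerate}
\item each action preserves $d\alpha$, and
\item each $U_i\cap U_j$ is invariant under both actions, and on each of
its components the two actions differ by an automorphism of $G$.
\end{enumerate}
Thus monodromy is allowed, and the actions need not preserve $\alpha$.

\begin{theorema}\label{thmA}
Let $(Q,g)$ be a complete connected Riemannian manifold of dimension
$n\geq 2$ with locally toric geodesic flow. Then the flow is toric
integrable, and either
\begin{enumerate}
\item $(Q,g)$ is isometric to a flat torus, or
\item $Q$ is diffeomorphic to $S^2$, $\RP^2$ or a three-dimensional lens
space.
\end{enumerate}
Moreover, every effective action of the $n$-torus on $M$ that preserves
$\alpha$ is isomorphic to the standard one.
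\end{theorema}

Two actions are {\bf isomorphic} if a co-orientation preserving
contactomorphism intertwines them up to an isomorphism of the tori. By the
examples above every manifold in the list occurs. In case (2) the metric
need not be round \cite{CdV}, and we make no attempt to classify the
metrics there.

Lee and Tolman observed that cohomology groups do not suffice in even
dimensions. We use instead a periodic Reeb flow inside the torus. The
contact Bott--Samelson theorem of Frauenfelder, Labrousse and Schlenk
\cite{FLS} then leaves only the cohomology complex projective spaces in
doubt, and we exclude those with Steenrod powers.

On $\bbT^n$ itself flatness can be proved with no torus action at all. Let
$F:T^*Q\sm Q\to\R^n$ be a smooth map whose components Poisson commute with
one another and with $h$. We call such a map a {\bf system of integrals}.
A {\bf Liouville torus} is a compact component of a fiber of $F$ that
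contains no critical point. We say that $F$ is {\bf tame} if every point
has arbitrarily small neighborhoods $V$ for which the number of path
components of $V\cap F^{-1}(c)$ is bounded independently of $c$. Real
analytic maps are tame \cite[\S3]{BM}, and so are maps that are analytic
in suitable smooth local coordinates.

\begin{theorema}\label{thmB}
Let $g$ be a metric on $\bbT^n$ with a tame system of integrals. If the
union of the Liouville tori is dense and connected, then $g$ is flat.
\end{theorema}

The moment map of a toric integrable flow satisfies these hypotheses, so
Theorem~\ref{thmB} also contains the theorem of \cite{LS}. Connectedness
cannot be omitted, as the analytic metrics $dx^2+a(x)^2dy^2$ on $\bbT^2$
show. The closest earlier work is that of Butler \cite{Bu}, who used
invariant Lagrangian tori to prove that an exotic torus has no
analytically integrable convex Hamiltonian, and that of Bialy \cite{Bi} on
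the phase portraits of integrable metrics on $\bbT^2$.

Both theorems have consequences for non-degenerate singularities, whose
normal forms are recalled in Section~\ref{sec:tori}.

\begin{corollarya}\label{corC}
Let $Q$ be closed and let $F$ be a system of integrals with compact
fibers.
\begin{enumerate}
\item If all critical points of $F$ are elliptic, then the conclusions of
Theorem~\ref{thmA} hold.
\item If $Q=\bbT^n$ and all critical points of $F$ have normal forms made
of regular, elliptic and focus-focus blocks, then $g$ is flat.
\end{enumerate}
\end{corollarya}

\subsection*{A note on notation}
The letter $G$ stands for an $n$-torus, with Lie algebra $\fg$ and
integral lattice $\Z_G$. An element $X\in\fg$ induces the vector field
$X_M$. We write $\pi:M\to Q$ for the projection and $R$ for the Reeb field
of $\alpha$, which generates the geodesic flow. A lens space is a quotient
of $S^3$ by a free orthogonal action of a finite cyclic group, possibly
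trivial. Homology and cohomology have integer coefficients unless others
are shown.

\section{From local torus actions to contact toric manifolds}

In this section we deduce Theorem~\ref{thmA} from a statement in contact
topology. We first dispose of two differences between our hypotheses and
the usual ones: $Q$ is not assumed compact, and $\alpha$ is not assumed
invariant. The compactness argument is a simple case of an idea of
Taimanov \cite{Ta}.

\begin{lemma}\label{lem:average}
Let $(Q,g)$ be complete, and let $G$ act effectively on a connected open
set $U\subset M$, preserving $d\alpha$.
\begin{enumerate}
\item The free orbits are Lagrangian in $T^*Q$, and every orbit is
invariant under the geodesic flow.
\item If $U=M$, then $Q$ is compact, and a diffeomorphism that preserves
each orbit conjugates the action to one that preserves $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
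Let $\bar\alpha$ be the average of $\alpha$ over $G$. It is invariant and
$d\bar\alpha=d\alpha$. For $X,Y\in\fg$ the function $\bar\alpha(Y_M)$ is
invariant and $[X_M,Y_M]=0$, so $d\alpha(X_M,Y_M)=0$. Thus the orbits are
isotropic. The free orbits have dimension $n$ and fill a dense set. Since
$d\alpha$ has rank $2n-2$ and kernel $\R R$, they are tangent to $R$.
Hence $R$ annihilates all smooth invariant functions. These functions
separate orbits, and (1) follows.

Let $U=M$. By (1) every geodesic is bounded. A noncompact complete
manifold contains a ray, so $Q$ is compact. For $a\in G$ the form
$a^*\alpha-\alpha$ is exact, by Cartan's formula and the connectedness of
$G$. Therefore $\bar\alpha=\alpha+du$ for some function $u$. Each $a$
carries $R$ to a positive multiple of itself, so $\bar\alpha(R)>0$. It
follows that all the forms $\alpha_t=\alpha+t\,du$, $0\le t\le1$, are
contact. Let $\psi_t$ be the flow of $Y_t=-uR/\alpha_t(R)$. Then
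\[
\tfrac{d}{dt}\psi_t^*\alpha_t=\psi_t^*\bigl(du+d(\alpha_t(Y_t))\bigr)=0,
\]
so $\psi_1^*\bar\alpha=\alpha$. As $\psi_1$ moves points along the flow
lines of $R$, it preserves each orbit.
\end{proof}

Next we treat free actions. As in \cite{TZ} and \cite{LS}, the tools are
the following two theorems.

\begin{theorema}[Ma\~n\'e \cite{M}; see also {\cite[Chapter 2]{P}}]
\label{thmMane}
Let $Q$ be a closed Riemannian manifold. Suppose $E\subset TM$ is a
continuous subbundle that is invariant under the geodesic flow and whose
fibers are Lagrangian in $T(T^*Q)$. Then $E$ is transverse to the fibers
of $T^*Q\to Q$, and $Q$ has no conjugate points.
\end{theorema}

\begin{theorema}[Burago--Ivanov \cite{BI}]\label{thmBI}
Every Riemannian torus without conjugate points is flat.
\end{theorema}

It is the transversality in Theorem~\ref{thmMane} that excludes exotic
tori.

\begin{proposition}\label{prop:free}
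Suppose $Q$ is closed, the geodesic flow is locally toric, and all the
local actions are free. Then $(Q,g)$ is a flat torus.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:average}(1), Theorem~\ref{thmMane} applies to the
tangent spaces of the orbits. So any orbit $L\cong\bbT^n$ is a covering
space of $Q$, and the metric pulled back to $L$ has no conjugate points.
By Theorem~\ref{thmBI}, $g$ is flat.

It remains to exclude holonomy (compare \cite{TZ2}). Write $Q=T/\Gamma$,
where $T$ is a flat torus and $\Gamma$ is a finite group of isometries
that acts freely and contains no nontrivial translation. The orbits lift
to a foliation of $S(T^*T)=T\times S^{n-1}$ by compact flow-invariant
leaves. For a dense set of directions $p$ the flow has dense trajectories
in $T\times\{p\}$, which is therefore a leaf. By continuity all the leaves
have this form.

Suppose $1\neq\delta\in\Gamma$. Since $\delta$ has no fixed point, its
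linear part fixes some $p\in S^{n-1}$. The image of $T\times\{p\}$ in $M$
is $T/\Gamma_p$, where $\Gamma_p\ni\delta$ is the stabilizer of $p$. The
fundamental group of $T/\Gamma_p$ contains a lattice of translations and
an element with nontrivial linear part, so it is not abelian. But this
image is an orbit, hence a torus. Thus $\Gamma$ is trivial.
\end{proof}

Actions that are not free are controlled by the next theorem, in which no
metric appears.

\begin{theorema}\label{main_thm}
Let $Q$ be a closed connected manifold of dimension $n\geq2$. Suppose the
$n$-torus $G$ acts effectively on $M=S(T^*Q)$ and preserves the standard
contact structure.
\begin{enumerate}
\item If the action is free, then $Q$ is homotopy equivalent to $\bbT^n$,
and the action is isomorphic to the standard action on $S(T^*\bbT^n)$.
\item If the action is not free, then $Q$ is diffeomorphic to $S^2$,
$\RP^2$ or a lens space, the action is isomorphic to the standard one, and
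$M/G$ is a closed disk.
\end{enumerate}
\end{theorema}

Part (1) is essentially contained in \cite{L1,LT}, where $Q$ is also shown
to be homeomorphic to $\bbT^n$. Without a metric we cannot determine its
smooth structure.

\begin{proof}[Proof of Theorem~\ref{thmA}, assuming
Theorem~\ref{main_thm}]
Suppose first that the local actions can be assembled into an action of
$G$ on $M$. By Lemma~\ref{lem:average}, $Q$ is compact and the flow is
toric integrable. Proposition~\ref{prop:free} and Theorem~\ref{main_thm}
then give all the assertions. They do so as well whenever $(Q,g)$ is known
to be a flat torus. We show that one of these two situations always holds.

The automorphisms relating the local actions are unique, because the
actions are free on dense sets. Hence they form a locally constant cocycle
with values in $GL(n,\Z)$. This cocycle is constant along orbits, so it
comes from the space $B$ of orbits.

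Let $n=2$. By the slice theorem $B$ is a connected 1-manifold, whose
boundary points are the orbits that are not free. If $B$ is a circle, then
$M$ is compact and Proposition~\ref{prop:free} applies. Otherwise $B$ is
contractible, the cocycle is trivial, and the actions assemble.

Let $n\geq3$. A component of the principal bundle defined by the cocycle
is a Galois covering $\hat M\to M$, with deck group $\Gamma$ say. It is
trivial over each $U_i$, and on $\hat M$ the local actions assemble into
an action of $G$ normalized by $\Gamma$. Each orbit in $\hat M$ maps
injectively to $M$. Therefore $\Gamma$ acts freely on $\hat M/G$.

Since $\pi_1(M)=\pi_1(Q)$, we have $\hat M=S(T^*\hat Q)$ for a Riemannian
covering $\hat Q$ of $Q$. By Lemma~\ref{lem:average}, $\hat Q$ is compact,
and so is $Q$. If $G$ acts freely on $\hat M$, then
Proposition~\ref{prop:free} applies to $Q$. If not, then $\hat M/G$ is a
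closed disk by Lemma~\ref{lem:average} and Theorem~\ref{main_thm}.
Brouwer's fixed point theorem now forces $\Gamma$ to be trivial, so the
actions assemble on $M$.
\end{proof}

\section{Contact toric manifolds and their Reeb flows}

Here we collect the known results needed for Theorem~\ref{main_thm}. A
{\bf contact toric $G$-manifold} is a co-oriented contact manifold
$(M,\xi)$ of dimension $2n-1$ with an effective action of $G$ preserving
$\xi$. Averaging gives an invariant contact form $\beta$. Its moment map
$\Psi_\beta:M\to\fg^*$ is defined by
$\langle\Psi_\beta,X\rangle=\beta(X_M)$, and it vanishes nowhere
\cite[Lemma 2.12]{L1}. The {\bf moment cone}
$C=\R_{\geq0}\Psi_\beta(M)$ does not depend on $\beta$.

The classification below is due to Lerman \cite[Theorem 2.18]{L1}, who
built on work of Banyaga and Molino and of Boyer and Galicki. For the last
sentence of (3) see \cite[\S4]{LS} and \cite[\S2]{LT}. For the homotopy
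groups see \cite{L2}.

\begin{theorem}\label{thm:class}
Let $M$ be a compact connected contact toric $G$-manifold.
\begin{enumerate}
\item Let $n=2$. If the action is free, then $M$ is diffeomorphic to
$\bbT^3$. Otherwise it is diffeomorphic to a lens space or to
$S^1\times S^2$.
\item Let $n\geq3$ and let the action be free. Then $M$ is a principal
$G$-bundle over $S^{n-1}$, and the bundle determines $M$ up to
isomorphism.
\item Let $n\geq3$ and let the action not be free. Then $C\neq\fg^*$ is a
convex rational polyhedral cone that determines $M$ up to isomorphism, and
$M/G$ is identified by $\Psi_\beta$ with the space of rays in $C$. If the
largest linear subspace of $C$ has dimension $k>0$, then $M$ is
diffeomorphic to $\bbT^k\times S^{2n-k-1}$.
\item In the situation of \textup{(3)}, let $k=0$, and let
$v_1,\dots,v_N\in\Z_G$ be the primitive inward normals to the facets of
$C$. Each edge of $C$ lies on $n-1$ facets, whose normals are part of a
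basis of $\Z_G$. We have
\[
\pi_1(M)\cong\Z_G\big/\textstyle\sum\Z v_j,\qquad \pi_2(M)\cong\Z^{N-n}.
\]
Let $K$ be the kernel of the homomorphism $\bbT^N\to G$ given by the
$v_j$, and let $\Phi$ be its quadratic moment map on $\C^N$. Then $K$ acts
freely on $Z=\Phi^{-1}(0)\cap S^{2N-1}$, and $M\cong Z/K$.
\end{enumerate}
\end{theorem}

In case (4) we say that $M$ is of {\bf Reeb type}. Then $\pi_1(M)$ is
finite cyclic, and it is isomorphic to $\pi_0(K)$. We can also choose
$X\in\Z_G$ with $\langle\Psi_\beta,X\rangle>0$. The invariant contact form
$\beta/\langle\Psi_\beta,X\rangle$ takes the value $1$ on $X_M$, so $X_M$
is its Reeb field. Thus a manifold of Reeb type has a periodic Reeb flow,
as in \cite[\S4]{LS}. On a co-sphere bundle this is a strong restriction.

\begin{theorem}[Frauenfelder--Labrousse--Schlenk \cite{FLS}]\label{thm:FLS}
Let $Q$ be a closed connected manifold of dimension at least $2$. Suppose
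that some contact form defining the standard contact structure on
$S(T^*Q)$ has all its Reeb orbits closed. Then $\pi_1(Q)$ is finite, and
the universal cover of $Q$ has the integral cohomology ring of a compact
rank one symmetric space.
\end{theorem}

The next result is used only to identify the action when $n=3$. If a
five-dimensional $M$ of Reeb type has $c_1(\xi)=0$, then in a suitable
basis of $\Z_G$ we have $v_j=(u_j,1)$, where the $u_j\in\Z^2$ are the
vertices of a convex polygon. This polygon is the {\bf toric diagram} of
$M$ \cite[\S2.1]{AMM}.

\begin{theorem}[Abreu--Macarini \cite{AM}; see \cite{AMM}]\label{thm:AM}
The area of the toric diagram equals the mean Euler characteristic of
$(M,\xi)$. In particular it depends only on the contact structure, and not
on the action. For $S(T^*S^3)$ the area is $1$.
\end{theorem}

Finally, let $\tilde M\to M$ be a finite connected covering. The vector
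fields $X_M$ lift, and they generate an effective contact action of a
torus $\tilde G$ that finitely covers $G$. This action commutes with the
deck transformations. So $\tilde M$ is again a contact toric manifold.

\section{Proof of Theorem~\ref{main_thm}}

Throughout this section $Q$, $M$ and $G$ are as in Theorem~\ref{main_thm}.
We begin with the cases that are not of Reeb type. These were settled in
\cite{Lee,LT}, and we include a short argument.

\begin{lemma}\label{lem:sphere}
Suppose $n\geq3$, $\pi_1(Q)$ is infinite, and the universal cover of $M$
is homotopy equivalent to $S^d$. Then $d=n-1$ and $Q$ is aspherical.
\end{lemma}

\begin{proof}
The universal cover of $M$ is $\tilde M=S(T^*\tilde Q)$, where $\tilde Q$
is the universal cover of $Q$. Since $\tilde Q$ is not compact, this
sphere bundle has a section. The Gysin sequence gives
$H_j(\tilde M)\cong H_j(\tilde Q)\oplus H_{j-n+1}(\tilde Q)$. Taking
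$j=n-1$ we get $d=n-1$. Taking $j\geq n$ we see that $\tilde Q$ is
acyclic, hence contractible.
\end{proof}

\begin{proposition}\label{prop:first}
Part \textup{(1)} of Theorem~\ref{main_thm} holds. If the action is not
free, then either $Q$ is $S^2$ or $\RP^2$, or $n\geq3$ and $M$ is of Reeb
type.
\end{proposition}

\begin{proof}
Let $n=2$. By Theorem~\ref{thm:class}(1) the group $\pi_1(M)$ is abelian,
and so is its quotient $\pi_1(Q)$. Thus $Q$ is $\bbT^2$, $S^2$ or $\RP^2$.
By the same theorem the action is free exactly when $Q=\bbT^2$, and then
it is standard by \cite[Theorem 1.1]{L1}.

Let $n\geq3$ and let the action be free. A nontrivial $G$-bundle over
$S^{n-1}$ exists only for $n=3$, and its total space is the product of
$\bbT^2$ and a lens space. Lemma~\ref{lem:sphere} excludes this. So $M$ is
the trivial bundle, and it is isomorphic to $S(T^*\bbT^n)$. By the lemma
$Q$ is aspherical, and its fundamental group is $\Z^n$.

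If the action is not free and $0<k<n$ in Theorem~\ref{thm:class}(3), then
the universal cover of $M$ is homotopy equivalent to $S^{2n-k-1}$. This
contradicts the lemma, since $2n-k-1>n-1$.
\end{proof}

The main step is the following.

\begin{proposition}\label{prop:main}
If $M$ is of Reeb type, then $n=3$ and $Q$ is a lens space.
\end{proposition}

\begin{proof}
The group $\pi_1(Q)=\pi_1(M)$ is finite cyclic. If $n=3$, then $Q$ is a
lens space by Perelman's elliptization theorem \cite{MT}. We assume
$n\geq4$ and derive a contradiction.

Passing to the universal cover, we may assume that $Q$ and $M$ are simply
connected. Then $M$ is still of Reeb type, since the other cases of
Theorem~\ref{thm:class} with $n\geq4$ have infinite fundamental group. The
group $K$ is connected of dimension $N-n$. By Theorem~\ref{thm:FLS},
\[
H^*(Q)=\Z[x]/(x^{m+1})
\]
for some $m\geq1$ and some class $x$ of degree at least $2$. The Euler
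characteristic $\chi(Q)$ is $m+1$ if $\deg x$ is even, and $0$ otherwise.
The Gysin sequence of $\pi:M\to Q$ gives
\begin{equation}\label{eq:gysin}
\pi^*:H^j(Q)\xrightarrow{\ \cong\ }H^j(M)\quad(j\leq n-2),\qquad
H^n(M)\cong\Z/\chi(Q)\Z .
\end{equation}
Also $\pi_2(M)\cong\pi_2(Q)\cong H_2(Q)$, because $n\geq4$.

If $\deg x>2$, then $\pi_2(M)=0$. So $N=n$, $K$ is trivial and
$M=S^{2n-1}$. This contradicts $H^n(M)\neq0$. Therefore $\deg x=2$, and
\[
n=2m,\qquad m\geq2,\qquad N=2m+1,\qquad K\cong S^1 .
\]

Let $w_1,\dots,w_N$ be the weights of $K$ on $\C^N$, so that
\[
Z=\Bigl\{z\in S^{2N-1}\;\Big|\;\sum w_j|z_j|^2=0\Bigr\}.
\]
No weight is zero, because $K$ acts freely on $Z$. Both signs occur,
because $Z$ is not empty. Write the weights as
$p_1,\dots,p_a,-q_1,\dots,-q_b$ with $p_i,q_j>0$. After inverting $K$ if
necessary, $a\leq m<b$. Normalizing the two groups of coordinates
separately identifies $Z$ equivariantly with $S^{2a-1}\times S^{2b-1}$.
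Freeness at the points with exactly two nonzero coordinates means that
\begin{equation}\label{eq:coprime}
\gcd(p_i,q_j)=1\quad\text{for all } i,j .
\end{equation}

Let $\mathcal L=Z\times_K\C$ and $y=c_1(\mathcal L)\in H^2(M)$. The space
$M\simeq Z\times_KEK$ is an $S^{2b-1}$-bundle over $S^{2a-1}\times_KEK$.
Since $2b-2\geq2m$, in degrees at most $2m$ the ring $H^*(M)$ agrees with
\[
H^*_K(S^{2a-1})=\Z[y]/(p_1\cdots p_a\,y^a).
\]
Comparing this with \eqref{eq:gysin}, we find
\begin{equation}\label{eq:product}
a=m,\qquad p_1\cdots p_m=m+1,\qquad y=\pm\pi^*x .
\end{equation}
Fix a prime $\ell$ dividing $m+1$. The image of $y^j$ in
$H^*(M;\F_\ell)$ is nonzero for all $j\leq m$. Let $r$ be the number of
weights divisible by $\ell$. By \eqref{eq:product} some $p_i$ is such a
weight, and so by \eqref{eq:coprime} no $q_j$ is. Hence
\begin{equation}\label{eq:r}
r\geq1,\qquad \ell^r\leq m+1 .
\end{equation}

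We now compute one characteristic class of $M$ in two ways. Let
$\mathcal P$ be the total Steenrod power mod $\ell$, or the total Steenrod
square if $\ell=2$. For an oriented vector bundle $E$ with mod $\ell$ Thom
class $\theta$, define $W(E)$ by $\mathcal P\theta=W(E)\,\theta$. The
class $W$ is stable and multiplicative, and it equals $1+c_1^{\ell-1}$ on
complex line bundles. By Wu's formula, $W(TQ)$ is determined by the ring
$H^*(Q;\F_\ell)$ and the action of $\mathcal P$ on it
\cite[\S\S11, 19]{MS}. As $\mathcal Px=x+x^\ell$, these data are the same
as for $\CP^m$. Thus $W(TQ)=(1+x^{\ell-1})^{m+1}$.

Put $u=y^{\ell-1}\in H^*(M;\F_\ell)$. Since $M$ is a co-oriented
hypersurface in $T^*Q$, we have $TM\oplus\R\cong\pi^*(TQ\oplus TQ)$.
Therefore
\[
W(TM)=(1+u)^{2m+2}.
\]
On the other hand, $Z\subset\C^N$ is a regular level set of two
$K$-invariant functions, and $Z\to M$ is a principal circle bundle. So
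$TM\oplus\R^3\cong\bigoplus_j\mathcal L^{w_j}$. By Fermat's little
theorem,
\[
W(TM)=\prod_j\bigl(1+w_j^{\ell-1}u\bigr)=(1+u)^{2m+1-r}.
\]
It follows that $(1+u)^{r+1}=1$. Write $r+1=\ell^sc$ with $c$ prime to
$\ell$. Then $(1+u)^{r+1}=1+c\,u^{\ell^s}+\cdots$, so $u^{\ell^s}=0$. With
\eqref{eq:r} this gives
\begin{equation}\label{eq:final}
(\ell-1)\ell^s\geq m+1\geq\ell^r .
\end{equation}
In particular $s\geq r$, whence $\ell^r\leq\ell^s\leq r+1$. Since
$r\geq1$, this is possible only for $\ell=2$ and $r=s=1$. But then
\eqref{eq:final} says that $m\leq1$, a contradiction.
\end{proof}

It remains to identify the action in dimensions two and three. The toric
structures on co-sphere bundles of lens spaces that appear below were
described by Abreu, Macarini and Moreira \cite[\S2.3]{AMM}. We show that
there are no others.

\begin{proposition}\label{prop:unique}
If $Q$ is $S^2$, $\RP^2$ or a lens space, then the action is isomorphic to
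the standard one.
\end{proposition}

\begin{proof}
For $S^2$ this is \cite[Theorem 1.2]{L1}. Let $Q=S^3$. Then $M$ is of Reeb
type, $c_1(\xi)=0$ and $\pi_2(M)=\Z$. By Theorems~\ref{thm:class}
and~\ref{thm:AM}, the toric diagram is a convex lattice quadrilateral of
area $1$. A diagonal cuts it into two triangles of area $1/2$. We may take
one of them to have vertices $(0,0)$, $(1,0)$, $(0,1)$, with the diagonal
joining the last two. The fourth vertex has positive coordinates with sum
$2$, so the diagram is the unit square. Hence all toric actions on
$S(T^*S^3)$ are isomorphic.

In general write $Q=S^n/\Gamma$ and lift the action to
$\tilde M=S(T^*S^n)$. We have just seen that the lifted action of
$\tilde G$ is standard, so its orbits are the fibers of the moment map of
any invariant contact form. Take a form pulled back from $M$. A deck
transformation $\delta$ preserves its moment map, and hence every orbit.
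On the connected dense set of free orbits we may write
$\delta(z)=a(z)\cdot z$, with $a(z)\in\tilde G$ depending continuously on
$z$. As $\delta$ commutes with $\tilde G$, we have $a(z)^{|\Gamma|}=1$. So
$a$ is constant and $\delta\in\tilde G$.

Let $G_0$ be the standard torus of $S(T^*S^n)$. We have shown that the
given action is isomorphic to that of $G_0/\Gamma'$ on
$\tilde M/\Gamma'$, for some subgroup $\Gamma'\subset G_0$ that acts
freely and is isomorphic to $\Gamma$.

The map $(q,p)\mapsto q-ip$ identifies $\tilde M$ with the link of the
cone $\{z\in\C^{n+1}\mid\sum z_j^2=0\}$, with its usual contact structure.
Under this identification $G_0=U(1)\cdot T_0$, where $T_0$ is a maximal
torus of $SO(n+1)$. The residue of $dz_0\wedge\dots\wedge dz_n/\sum z_j^2$
is a holomorphic volume form on the punctured cone. The group $G_0$
multiplies it by the character $\lambda A\mapsto\lambda^{n-1}$. The kernel
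of this character is $T_0$, both for $n=2$ and for $n=3$ (when
$-I\in T_0$). The canonical bundle of the contact structure on
$\tilde M/\Gamma'$ is thus the flat line bundle given by the restriction
of the character to $\Gamma'$. Since $H^1(M;\R)=0$, we conclude that
\begin{equation}\label{eq:c1}
c_1(\xi)=0\iff\Gamma'\subset T_0 .
\end{equation}

Let $Q=\RP^2$. For the standard action $\Gamma'=\{\pm I\}$, so
$c_1(\xi)\neq0$ by \eqref{eq:c1}. For an arbitrary action, therefore,
$\Gamma'$ is generated by an involution in $G_0\sm T_0$. There are two of
these, namely $-I$ and the reflection in the equator. The reflection has
fixed points on $\tilde M$. So $\Gamma'=\{\pm I\}$ and the action is
standard.

Let $Q$ be a lens space. It is parallelizable, so $c_1(\xi)=0$ and
$\Gamma'\subset T_0$. An element of $T_0$ with a fixed point on $S^3$
fixes a plane pointwise, and so has a fixed point on $\tilde M$. Thus
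$Q'=S^3/\Gamma'$ is a lens space, and the given action is isomorphic to
the standard action on $S(T^*Q')$. In particular $Q\times S^2$ and
$Q'\times S^2$ are diffeomorphic. For each nontrivial character of the
fundamental group, the Reidemeister torsion of $Q\times S^2$, taken as a
positive real number, is the square of that of $Q$. The same holds for
$Q'$. So $Q$ and $Q'$ have equal torsions under an isomorphism of their
fundamental groups. By the theorem of Franz and de~Rham they are isometric
\cite[\S12]{Mi}. Maximal tori of the isometry group are conjugate, so
their standard actions are isomorphic.
\end{proof}

The orbit space of the standard action is an interval for $S^2$ and
$\RP^2$, and a quadrilateral for a lens space.
Propositions~\ref{prop:first}, \ref{prop:main} and~\ref{prop:unique}
therefore prove Theorem~\ref{main_thm}, and with it Theorem~\ref{thmA}.

\section{Proofs of Theorem~\ref{thmB} and Corollary~\ref{corC}}
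\label{sec:tori}

We need a higher-dimensional form of Birkhoff's theorem on invariant
curves. It extends earlier results of Bialy and Polterovich, of Arnaud,
and of Bernard and Oliveira dos Santos. Recall that a Hamiltonian is
Tonelli if it is superlinear and has positive definite Hessian on each
fiber.

\begin{theorem}[Amorim--Oh--Oliveira dos Santos \cite{AOS}]\label{thm:AOS}
Let $Q$ be closed, connected and orientable. A closed exact Lagrangian
submanifold of $T^*Q$ that is invariant under the flow of a Tonelli
Hamiltonian is the graph of $dv$ for some $v\in C^{1,1}(Q)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $U$ be the union of the Liouville tori. By the Arnold--Liouville
theorem $U$ is open and is locally a trivial fibration by these tori. Each
of them is Lagrangian, lies in a level set of $h$, and is invariant under
the Hamiltonian flow $\phi_t$ of $h$. Since $U$ is connected, the image
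$A$ of $H_1(L;\R)$ in $H_1(\bbT^n;\R)$ is the same for all Liouville tori
$L$.

We claim that $A=H_1(\bbT^n;\R)$. The argument is in the spirit of
\cite{Ta}. Given $0\neq\kappa\in H_1(\bbT^n)$, choose a closed geodesic in
the class $\kappa$, with initial covector $z$ and period $\tau$. Choose a
neighborhood $V$ of $z$ that projects into a small ball in $\bbT^n$ and
that meets each fiber of $F$ in at most $k$ path components. Take
$z'\in U$ so close to $z$ that $\phi_t(z')$ stays close to $\phi_t(z)$ for
$0\leq t\leq k\tau$, and that $\phi_{j\tau}(z')\in V$ for $j=0,\dots,k$.
Two of these $k+1$ points, with indices $i<j$ say, are joined by a path in
$V$ along which $F$ is constant. This path and the trajectory between the
two points form a loop in the Liouville torus through $z'$. The loop
projects to the class $(j-i)\kappa$. So $\kappa\in A$, as claimed.

Now let $L$ be any Liouville torus. By the claim, the map
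$H^1(\bbT^n;\R)\to H^1(L;\R)$ is an isomorphism. Hence there is a closed
1-form $\sigma$ on $\bbT^n$ for which the translate $L-\sigma$ is exact.
This translate is invariant under the flow of the Tonelli Hamiltonian
$h(q,p+\sigma_q)$. By Theorem~\ref{thm:AOS}, $L$ is the graph of
$\sigma+dv$.

On the universal cover $\sigma+dv=df$ for a $C^1$ function $f$ whose
gradient has constant nonzero length. The geodesics in $L$ lift to
gradient lines of $f$, so their lifts minimize length between any two of
their points. This property is closed and $U$ is dense, so all geodesics
have it. Therefore $g$ has no conjugate points, and it is flat by
Theorem~\ref{thmBI}.
\end{proof}

We turn to the corollary. The hypothesis of its second part means the
following. Near each critical point there are Darboux coordinates in which
$F$ is, up to a local diffeomorphism of $\R^n$, a product of blocks of the
forms
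\[
y_j,\qquad x_j^2+y_j^2,\qquad
(x_jy_j+x_{j+1}y_{j+1},\ x_jy_{j+1}-x_{j+1}y_j).
\]
These are the regular, elliptic and focus-focus blocks. They are the
blocks of Eliasson's normal form \cite{E} other than the hyperbolic block
$x_jy_j$. The critical point is {\bf elliptic} if no focus-focus block
occurs.

\begin{proof}[Proof of Corollary~\ref{corC}]
Cover the critical set $\Sigma$ by countably many such charts. Let $D$ be
the set of values of $F$ at those points of the charts where all four
coordinates of some focus-focus block vanish. Both $\Sigma$ and $D$ lie in
countable unions of submanifolds of codimension at least $2$. The same is
therefore true of $\Sigma\cup F^{-1}(D)$.

Let $c\notin D$. At a critical point of $F^{-1}(c)$ some elliptic block
vanishes, and it then vanishes on the whole fiber within the chart. So
$\Sigma\cap F^{-1}(c)$ is open and closed in $F^{-1}(c)$. It follows that
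every point outside $\Sigma\cup F^{-1}(D)$ lies on a Liouville torus. By
general position the open set $U$ of Liouville tori is dense and
connected. The normal forms are polynomial, so $F$ is tame.
Theorem~\ref{thmB} now gives (2).

In case (1), the normal form shows that each component of a fiber is a
single compact orbit of the $\R^n$-action generated by $F$. By the
action-angle theorem for elliptic orbits \cite{E,DM}, it has a
neighborhood with an effective Hamiltonian $G$-action whose orbits are
components of fibers of $F$. The free orbits are the Liouville tori, and
the other orbits form a set of codimension at least $2$. As $h$ is
constant on Liouville tori, these actions preserve $h$. So they restrict
to effective actions on open subsets of $M$ that preserve $d\alpha$.

On a Liouville torus in an overlap, each of the two actions identifies
$\Z_G$ with the period lattice. The actions thus differ there by an
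element of $GL(n,\Z)$, which is locally constant. The Liouville tori form
a dense connected subset of each component of the overlap, so this element
is constant on the component. Hence the geodesic flow is locally toric,
and Theorem~\ref{thmA} applies.
\end{proof}

\end{document}
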